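\documentclass{iopart}
\usepackage{iopams}
\begin{document}

\title{Classification of isolated mechanical systems with symmetric cyclic work distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which mechanical systems, prepared in canonical equilibrium at inverse temperature $\beta$ and then driven in thermal isolation, have a work distribution obeying $P(W)=\exp(\beta W)P(-W)$ for every cyclic protocol. The harmonic oscillator with a varying spring constant is a known example. We allow any number of coordinates and control parameters, and general smooth confining and driving potentials subject to growth conditions. The symmetry holds if and only if the system separates into an undriven part and driven parts of three kinds: harmonic networks under external forces, oscillators of equal frequency with varying couplings, and scale-invariant systems in a harmonic trap of varying stiffness. For every other system, at every temperature, there are arbitrarily weak and brief cycles whose mean work changes when the protocol is reversed. The proof turns equality of forward and backward mean work into an invariant scalar product on a Lie algebra of observables. It applies in classical mechanics and, with one further growth condition, in quantum mechanics.
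\end{abstract}
\maketitle

\section{Introduction}

The Crooks relation \cite{Crooks,Campisi} compares the work $W$ done on a system in a forward process with that done in the backward process, where the same changes are made in the opposite order. If each starts in canonical equilibrium at inverse temperature $\beta$, then
\begin{equation}
P_{\rm F}(W)=\exp(\beta(W-\Delta F))P_{\rm B}(-W),\label{crooks}
\end{equation}
where $\Delta F$ is the free energy change. For a cycle $\Delta F=0$, and if the cycle is its own reverse then (\ref{crooks}) becomes a property of a single distribution:
\begin{equation}
P(W)=\exp(\beta W)P(-W).\label{sym}
\end{equation}
This form can be tested without a reversed experiment, and it is the starting point for certain thermodynamic uncertainty relations \cite{Hasegawa}. There is no general reason for it to hold when the cycle differs from its reverse.

Nevertheless, Ford, Minor and Binnie \cite{Ford} found that an isolated 1-d harmonic oscillator obeys (\ref{sym}) for every cyclic variation of its spring constant. They derived this classically, extended it to independent oscillators, and verified it for two quantum protocols. The general quantum statement follows from the symmetry of the oscillator's transition probabilities \cite{Husimi,Deffner}, which is discussed in a recent review \cite{Orlandini}. The forced oscillator behaves similarly \cite{Husimi,Talkner}. Exact work statistics are now available for all quadratic Hamiltonians \cite{Fei,Nicacio}, and the mean and variance of the energy are known for driven scale-invariant gases \cite{Beau}, which share the dynamical group of the oscillator \cite{Gambardella,Pitaevskii}. These studies begin with a solvable model. To our knowledge, the question of which systems possess the symmetry has not been answered, even for one degree of freedom.

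The purpose of this paper is to answer it without assuming solvability. In mass-weighted coordinates $x\in\mathbb{R}^n$ we consider
\begin{equation}
H_\lambda=H+\sum_{a=1}^r\lambda_aV_a(x),\qquad H=\frac12|p|^2+U(x).\label{ham}
\end{equation}
A \emph{cycle} is a bounded, piecewise continuous protocol $\lambda(t)$ that vanishes outside $0\le t\le\tau$, and a \emph{step cycle} is one that is piecewise constant. Under conditions (A1) and (A2) of section \ref{sec:system}, supplemented in the quantum case by (A3) of section \ref{sec:quantum}, we prove that the following statements are equivalent.
\begin{itemize}
\item[(a)] The symmetry (\ref{sym}) holds for every cycle and every $\beta>0$.
\item[(b)] For one $\beta>0$ and some $\epsilon>0$, the mean values $\langle W\rangle_{\rm F}$ and $\langle W\rangle_{\rm B}$ agree for all step cycles with $|\lambda|<\epsilon$ and $\tau<\epsilon$.
\item[(c)] After a shift of origin and a rotation, the coordinates fall into independent groups. That is, configuration space is a product, and up to constants $U$ and each $V_a$ are sums with one term for each group. The terms for a group $y$ take one of four forms:
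\end{itemize}
\begin{center}
\begin{tabular}{llll}
\hline
Type & Term in $U$ & Term in $V_a$ & Condition\\
\hline
0 & arbitrary & $0$ & \\
I & $\frac12y\cdot\Lambda y$ & $b_a\cdot y$ & $\Lambda$ positive definite\\
II & $\frac12\omega^2|y|^2$ & $\frac12y\cdot A_ay$ & $A_a$ any symmetric matrices\\
III & $\frac12\omega^2|y|^2+\Phi(y)$ & $\frac12c_a|y|^2$ & $\Phi(\sigma y)=\sigma^{-2}\Phi(y)$ for $\sigma>0$\\
\hline
\end{tabular}
\end{center}
The frequency $\omega>0$ may differ from group to group.

That (a) implies (b) is immediate from (\ref{crooks}). That (c) implies (a) follows from familiar dynamical symmetries, by an echo argument related to the SU(1,1) echoes of Lv, Zhang and Zhou \cite{Lv}. The main new result is that (b) implies (c). A condition on the mean work alone, at one temperature and for weak and brief cycles, therefore fixes the form of the Hamiltonian and enforces the symmetry of the entire distribution for driving of any strength.

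Section \ref{sec:classical} gives the classical proof and some examples. Section \ref{sec:quantum} transfers the proof to quantum mechanics, and section \ref{sec:conclusions} discusses its scope.

\section{Classical treatment\label{sec:classical}}

\subsection{System and process map\label{sec:system}}

Let $x$ range over a connected open set $\Omega\subset\mathbb{R}^n$, so that the collision points of particles with singular repulsion can be left out. We call a smooth function on $\Omega$ \emph{tempered} if the function and each of its derivatives is bounded by some constant times some power of $U$. Our assumptions are:
\begin{itemize}
\item[(A1)] $U\ge1$, $U\ge c|x|^\gamma$ for some $c,\gamma>0$, and each set $\{U\le E\}$ is a compact subset of $\Omega$.
\item[(A2)] $U$ and the $V_a$ are tempered, and the ratios $V_a/U$ are bounded.
\end{itemize}
The first says that the system is confined, the bound $U\ge1$ being a choice of energy zero. The second ensures that weak driving preserves confinement. Harmonically trapped particles with Lennard-Jones, repulsive Coulomb or repulsive inverse-square interactions are all admitted.

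A cycle carries the initial phase point $\Gamma$ to $S\Gamma$, where the process map $S$ preserves volume, and $W=H(S\Gamma)-H(\Gamma)$. Suppose that we can find an invertible volume-preserving map $Q$ such that
\begin{equation}
H(Q\Gamma)=H(\Gamma),\qquad H(SQS\Gamma)=H(\Gamma).\label{echo}
\end{equation}
Then the substitution $\Gamma\to QS\Gamma$ exchanges the initial and final energies. It reverses $W$ and multiplies the canonical weight by $\exp(-\beta W)$, which gives (\ref{sym}). To show that (c) implies (a), it is enough to construct $Q$ for each group.

For type 0 we take the identity. For type I we have $S\Gamma=S_0\Gamma+d$, where $S_0$ is the linear undriven evolution and $d$ is a fixed vector. The choice $Q=-S_0^{-1}$ gives $SQS=-S_0$, which conserves $H$.

For type II we use $\Gamma=(\omega^{1/2}y,\omega^{-1/2}p)$, so that $H=\omega|\Gamma|^2/2$. The map $S$ is a symplectic matrix. In its polar decomposition $S=O\Sigma$ both factors are symplectic, with $O$ orthogonal and $\Sigma$ symmetric. Hence $\Sigma J\Sigma=J$, where $J$ is the standard symplectic matrix. The orthogonal matrix $Q=JO^{-1}$ then gives $SQS=OJ$, which is also orthogonal.

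For type III we introduce $R=|y|^2/2$, $D=y\cdot p$ and $K=|p|^2/2+\Phi$. Since $y\cdot\nabla\Phi=-2\Phi$, their evolution during the cycle is closed:
\begin{equation}
\frac{\rmd R}{\rmd t}=D,\qquad\frac{\rmd D}{\rmd t}=2K-2\kappa R,\qquad\frac{\rmd K}{\rmd t}=-\kappa D,\label{closed}
\end{equation}
with $\kappa=\omega^2+\sum_ac_a\lambda_a(t)$. Thus $H=K+\omega^2R$ stays finite and the motion exists throughout the cycle. The same equations govern a 1-d oscillator, for which the matrix $Q$ just found is a rotation, that is, undriven evolution for some waiting time. Performing the cycle, waiting, and repeating the cycle therefore restores $K+\omega^2R$. Since $R$, $D$ and $K$ are linearly independent functions for the oscillator, this is a property of the linear system (\ref{closed}) itself. The same waiting time gives (\ref{echo}) for every $\Phi$.

\subsection{Construction of an invariant scalar product\label{sec:product}}

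We now assume (b). We write ${\rm ad}_AB=\{A,B\}$ for the Poisson bracket, $\dot A=\{A,H\}$ for the undriven time derivative, and $\langle A\rangle$ for the initial canonical average. All observables below are polynomials in $p$ with tempered coefficients. They are bounded by powers of $H$ and have finite averages. Integration by parts, with a smooth cutoff in $H$ that is then removed, gives
\begin{equation}
\langle\{A,B\}\rangle=\beta\langle\dot AB\rangle.\label{kms}
\end{equation}

Reduce $\epsilon$ so that $U/2\le U+\sum_a\lambda_aV_a\le3U/2$ for $|\lambda|<\epsilon$. Consider a step cycle in which Hamiltonians $G_1,\ldots,G_k$ of the form $H_\lambda$ act for times $t_1,\ldots,t_k$. Each step conserves its own $G_j$, so the motion exists and $H$ grows by at most a factor of three per step. By Taylor's theorem, an observable $A$ evolved through step $j$ equals the series for $\exp(-t_j{\rm ad}_{G_j})A$ truncated at order $k$, with an error bounded by a constant times $t_j^{k+1}$ times a power of $H$. Applying this to each step in turn, we obtain
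\begin{equation}
\langle H\rangle+\langle W\rangle_{\rm F}=\langle\exp(-t_1{\rm ad}_{G_1})\cdots\exp(-t_k{\rm ad}_{G_k})H\rangle+O(\tau^{k+1}),\label{expansion}
\end{equation}
where the exponentials are truncated. The backward cycle has the factors in the opposite order. Equating coefficients of $t_1\cdots t_k$ gives
\begin{equation}
\langle{\rm ad}_{G_1}\cdots{\rm ad}_{G_k}H\rangle=\langle{\rm ad}_{G_k}\cdots{\rm ad}_{G_1}H\rangle.\label{words}
\end{equation}
By multilinearity, each $G_j$ may now be replaced by any of $H,V_1,\ldots,V_r$. For odd $k$ both sides vanish, being averages of odd functions of $p$.

Let $u$ be a linear combination of words in the letters ${\rm ad}_H$ and ${\rm ad}_{V_a}$, the empty word included. Define $u^*$ by reversing each word and attaching the sign $(-1)^k$, where $k$ is its length. We have shown that
\begin{equation}
\langle uH\rangle=\langle u^*H\rangle.\label{star}
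\end{equation}
Let $\mathfrak g$ be the real Lie algebra generated by $H$, the $V_a$ and the constants. We do not assume that its dimension is finite. The observables $uH$ form the smallest ideal $\mathfrak m$ of $\mathfrak g$ that contains $H$, and $\dot A\in\mathfrak m$ for every $A\in\mathfrak g$. On $\mathfrak m$ we define
\begin{equation}
(uH,vH)=\langle u^*vH\rangle=\langle v^*uH\rangle,\label{form}
\end{equation}
where the second equality is (\ref{star}). The middle expression depends on $v$ only through $vH$, and the last depends on $u$ only through $uH$. So (\ref{form}) is a well-defined symmetric bilinear form, possibly degenerate, with $(H,B)=\langle B\rangle$.

By construction ${\rm ad}_H$ and the ${\rm ad}_{V_a}$ are skew for this form, and hence so are their commutators:
\begin{equation}
({\rm ad}_AB,C)=-(B,{\rm ad}_AC),\qquad A\in\mathfrak g,\quad B,C\in\mathfrak m.\label{skew}
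\end{equation}
Since $\dot A={\rm ad}_AH$, equations (\ref{skew}) and (\ref{kms}) yield
\begin{equation}
(\dot A,\dot A)=-\langle\{A,\dot A\}\rangle=-\beta\langle\dot A^2\rangle,\label{negative}
\end{equation}
and we arrive at our main tool:
\begin{equation}
A\in\mathfrak g\quad{\rm and}\quad(\dot A,\dot A)=0\qquad\Longrightarrow\qquad\dot A=0.\label{null}
\end{equation}

The form is positive on $H$ and negative on time derivatives. This recalls the classification of finite-dimensional Lie algebras with an invariant Lorentzian form \cite{Medina,Hilgert}, in which ${\rm sl}(2,\mathbb R)$ and the oscillator algebras appear. That classification is not applicable here, since we know neither the dimension nor the signature, and we argue directly.

\subsection{Reduction to quadratic driving\label{sec:quadratic}}

We first examine the degenerate directions of the form. Let $\mathfrak r$ consist of the elements of $\mathfrak m$ orthogonal to all of $\mathfrak m$. It is an ideal of $\mathfrak g$ by (\ref{skew}). If $C\in\mathfrak r$ then $\dot C\in\mathfrak r$, so $\dot C=0$ by (\ref{null}). The elements of $\mathfrak g$ that commute with all of $\mathfrak r$ therefore form an ideal containing $H$. This ideal contains $\mathfrak m$, so $\mathfrak r$ is abelian. Now take $A\in\mathfrak g$ and $C\in\mathfrak r$, and put $C'=\{A,C\}\in\mathfrak r$. Since $\{C',C\}=0$ and $\dot C=0$, equation (\ref{kms}) gives
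\begin{equation}
\langle C'^2\rangle=\langle\{AC',C\}\rangle=0.\label{central}
\end{equation}
Hence $C'=0$: every element of $\mathfrak r$ commutes with all of $\mathfrak g$.

Let $\mathcal F$ be the space of elements of $\mathfrak g$ that depend on $x$ alone. It includes the $V_a$, and for $f,g\in\mathcal F$ it includes
\begin{equation}
\{f,\dot g\}=\nabla f\cdot\nabla g.\label{gamma}
\end{equation}
This product of potentials is familiar from the Lie algebra generated by kinetic and potential energy \cite{Ryland,Murua}. Our aim is to show that $\mathcal F$ contains only polynomials of degree at most two.

Let $\mathfrak n_k$ be spanned by the elements ${\rm ad}_{f_1}\cdots{\rm ad}_{f_k}B$ with $f_i\in\mathcal F$ and $B\in\mathfrak m$. These spaces decrease with $k$. The time derivative of such an element is a sum of terms in which either $B$ or one $f_i$ carries a dot. We move any factor ${\rm ad}_{\dot f_i}$ to the right, until it acts on $B$, using
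\[
[{\rm ad}_{\dot f},{\rm ad}_g]=-{\rm ad}_{\nabla f\cdot\nabla g}.
\]
Every resulting term has at least $k-1$ factors from $\mathcal F$ acting on an element of $\mathfrak m$. Thus
\begin{equation}
{\rm ad}_H\,\mathfrak n_k\subset\mathfrak n_{k-1}.\label{lower}
\end{equation}

Suppose that $C\in\mathfrak n_3$ is orthogonal to $\mathfrak n_1$. By (\ref{lower}), $\dot C$ lies in $\mathfrak n_2$. By (\ref{skew}) and (\ref{lower}), it is also orthogonal to $\mathfrak n_2$. So $\dot C=0$ by (\ref{null}), and consequently $C$ is orthogonal to ${\rm ad}_H\mathfrak m$. It is orthogonal to $H$ as well, because each ${\rm ad}_f=\nabla f\cdot\partial/\partial p$ lowers the degree in $p$, and three such factors annihilate $H$. But $H$, ${\rm ad}_H\mathfrak m$ and $\mathfrak n_1$ span $\mathfrak m$. We conclude that $C\in\mathfrak r$.

Now take any $B\in\mathfrak m$ outside $\mathfrak r$. As $B$ is a polynomial in $p$, there is a largest $k\ge0$ for which some $C={\rm ad}_{f_1}\cdots{\rm ad}_{f_k}B$ lies outside $\mathfrak r$. Then ${\rm ad}_fC\in\mathfrak r$ for all $f\in\mathcal F$, so $C$ is orthogonal to $\mathfrak n_1$. The previous paragraph forces $k\le2$. Hence $\mathfrak n_3\subset\mathfrak r$, and since $\mathfrak r$ commutes with $\mathcal F$,
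\begin{equation}
\mathfrak n_4=0.\label{nil}
\end{equation}

We apply this to the $k$th time derivative of $f\in\mathcal F$, for $k\ge4$. Its leading term in $p$ is $(p\cdot\nabla)^kf$, and it is annihilated by ${\rm ad}_f^4$. The leading term of that identity reads
\begin{equation}
(p\cdot\nabla_z)^{k-4}G(x,z)\Big|_{z=x}=0,\qquad G(x,z)=(\nabla f(x)\cdot\nabla_z)^4f(z).\label{diag}
\end{equation}
This holds for all $x$, $p$ and $k\ge4$, so $G$ vanishes to infinite order on the diagonal $z=x$. If we take any point of $\Omega$ as origin, the Taylor series $\hat f$ of $f$ there satisfies
\begin{equation}
(\nabla\hat f(x)\cdot\nabla_z)^4\hat f(z)=0\label{formal}
\end{equation}
as a formal power series in the independent variables $x$ and $z$.

To see that $\hat f$ terminates, write $\nabla\hat f=\sum_\alpha b_\alpha x^\alpha$, with vector coefficients $b_\alpha$. Let $\mathcal I\subset\mathbb R[\xi_1,\ldots,\xi_n]$ be the ideal of polynomials $q$ with $q(\nabla)\hat f=0$. Equation (\ref{formal}) says that $\sum_\alpha(b_\alpha\cdot\xi)x^\alpha$ is a nilpotent power series over the ring $\mathbb R[\xi]/\mathcal I$. Such a series has nilpotent coefficients: it vanishes modulo every prime ideal, since power series over an integral domain form an integral domain. So some power of each $b_\alpha\cdot\nabla$ annihilates $\hat f$. Also $b\cdot\nabla\hat f=0$ whenever $b$ is orthogonal to all the $b_\alpha$. These two sets of directions span $\mathbb R^n$, so $\hat f$ is a polynomial.

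Suppose that its degree is $d\ge4$. Its leading homogeneous part $f_d$ then satisfies (\ref{formal}) too. At a point $e$ of the unit sphere where $|f_d|$ is greatest we have $\nabla f_d(e)=d\,f_d(e)\,e$, and setting $x=z=e$ gives
\[
d^5(d-1)(d-2)(d-3)f_d(e)^5=0,
\]
which is impossible. The fourth derivatives of $f$ therefore vanish at every point, and since $\Omega$ is connected, $f$ is a polynomial of degree at most three. Finally, if $f$ were cubic then $|\nabla f|^2\in\mathcal F$ would be quartic. Hence \emph{every element of $\mathcal F$ is a polynomial of degree at most two}.

\subsection{Separation of the potential\label{sec:separation}}

The Hessians of the elements of $\mathcal F$ form a space $\mathcal J$ of constant symmetric matrices. By (\ref{gamma}), it is closed under $A\circ B=AB+BA$. It therefore contains the positive powers of each member, and hence the spectral projections belonging to its nonzero eigenvalues. These projections span $\mathcal J$.

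Let $\Pi\in\mathcal J$ be an orthogonal projection, and take $f\in\mathcal F$ with $\nabla f=\Pi x+b$. Put $y=\Pi(x+b)$ and $z=(1-\Pi)x$. The function $R=|y|^2/2$ differs from $|\nabla f|^2/2$ by a constant, so $R\in\mathcal F$ and $\dot R=y\cdot p_y\in\mathfrak g$. The dilation operator
\begin{equation}
\delta=-{\rm ad}_{\dot R}=y\cdot\frac{\partial}{\partial y}-p_y\cdot\frac{\partial}{\partial p_y}
\end{equation}
is thus skew for (\ref{form}). We say that an observable has \emph{weight} $j$ if a power of $\delta-j$ annihilates it. Weights add under the Poisson bracket, and by skewness two elements of $\mathfrak m$ with weights $j$ and $k$ are orthogonal unless $j+k=0$.

The operator $\delta(\delta+2)$ annihilates the kinetic energy, so $\delta(\delta+2)H$ belongs to $\mathcal F$. It is then a polynomial of degree at most two, with parts of degree 0, 1 and 2 in $y$. It follows that $(\delta+2)\delta^2(\delta-1)(\delta-2)H=0$, and $H$ splits into components of definite weight:
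\begin{eqnarray}
H=H_{-2}+H_0+H_1+H_2,\nonumber\\
H_{-2}=\frac12|p_y|^2+\Phi(x),\qquad H_0=\frac12|p_z|^2+\Psi(x).
\end{eqnarray}
Each component is a polynomial in $\delta$ applied to $H$, and so lies in $\mathfrak m$. The components $H_1$ and $H_2$ belong to $\mathcal F$. The first is linear in $y$, and the second is a quadratic form in $y$ alone. In particular $\{H_0,H_2\}=0$, so
\begin{equation}
\dot H_0=\{H_0,H_{-2}\}+\{H_0,H_1\}.
\end{equation}
The two terms have weights $-2$ and $1$, and so $(\dot H_0,\dot H_0)=0$. By (\ref{null}) their sum vanishes, and having different weights they vanish separately:
\begin{equation}
p_y\cdot\nabla_y\Psi-p_z\cdot\nabla_z\Phi=0,\qquad p_z\cdot\nabla_zH_1=0.\label{split}
\end{equation}
Thus $H_1$ has the form $h\cdot y$ for a constant vector $h$. But $\mathcal F$ contains no nonzero function of this form, because its time derivative $h\cdot p_y$ has weight $-1$ and vanishes by (\ref{null}). We have shown that
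\begin{equation}
U=H_2(y)+\Phi+\Psi,\qquad\nabla_z\Phi=0,\quad\nabla_y\Psi=0,\quad y\cdot\nabla\Phi=-2\Phi.\label{sep}
\end{equation}
The Hessian $U''(x)$ therefore commutes with $\Pi$. As $\Pi$ was arbitrary, it commutes with all of $\mathcal J$.

Next we choose a common origin. Let $\Pi_*$ project onto the sum of the ranges of the matrices in $\mathcal J$. This is the range of the sum of the squares of a basis, so $\Pi_*\in\mathcal J$. We place the origin so that $|\Pi_*x|^2/2\in\mathcal F$. For this projection, an element $x\cdot Ax/2+b\cdot x+c$ of $\mathcal F$ has weight-two part $x\cdot Ax/2$ and weight-one part $b\cdot\Pi_*x$. Both lie in $\mathcal F$, and the latter must vanish, as we just saw. Hence
\begin{equation}
\mathcal F=\{x\cdot Ax/2+b\cdot x+c:\ A\in\mathcal J,\ b\in X,\ c\in\mathbb R\}\label{Fform}
\end{equation}
for some subspace $X$ of $\ker\Pi_*$. We may now take $y=\Pi x$ in (\ref{sep}) for every projection $\Pi\in\mathcal J$.

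For $b\in X$, the second time derivative of $b\cdot x$ is $-b\cdot\nabla U$, which must belong to $\mathcal F$. So $U''(x)b=Ax+b'$, with $A\in\mathcal J$ and $b'\in X$. Applying $\Pi_*$, which commutes with $U''$, shows that $A=0$. Thus $U''$ maps $X$ to itself and is constant there. The subspace $X$ supplies a group of type I. No $V_a$ depends on the remaining directions in $\ker\Pi_*$, and these supply a group of type 0.

To treat the range of $\Pi_*$, write $\Pi_*=\sum_i\Pi_i$ as a sum of mutually orthogonal projections that are minimal in $\mathcal J$. For $A\in\mathcal J$ put $A_{ij}=\Pi_iA\Pi_j$. The identities
\begin{eqnarray}
2A_{ii}=\Pi_i\circ(\Pi_i\circ A)-\Pi_i\circ A,\nonumber\\
A_{ij}+A_{ji}=\Pi_i\circ(\Pi_j\circ A)\qquad(i\ne j)
\end{eqnarray}
show that these matrices are in $\mathcal J$. By minimality, any member of $\mathcal J$ supported on the range of $\Pi_i$ is a multiple of $\Pi_i$. This applies to $A_{ii}$, and also to the Hessian of $H_2$ in (\ref{sep}). The term of $U$ belonging to $y_i=\Pi_ix$ is therefore $\kappa_i|y_i|^2/2+\Phi_i$, with $\kappa_i$ constant.

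Call $i$ and $j\ne i$ \emph{linked} if $A_{ij}\ne0$ for some $A\in\mathcal J$. An index with no links gives a group of type III. For a linked pair, $A_{ij}A_{ji}$ is the $ii$ block of $(A_{ij}+A_{ji})^2\in\mathcal J$, and so is a nonzero multiple of $\Pi_i$. Commutation of $A$ with $U''$ gives
\begin{equation}
(\kappa_i+\Phi_i'')A_{ij}=A_{ij}(\kappa_j+\Phi_j'').\label{link}
\end{equation}
Applying $y_i\cdot\nabla$ yields $-4\Phi_i''A_{ij}=0$, and multiplication by $A_{ji}$ gives $\Phi_i''=0$. Since $y_i\cdot\Phi_i''y_i=6\Phi_i$, we have $\Phi_i=0$. Likewise $\Phi_j=0$, and then (\ref{link}) gives $\kappa_i=\kappa_j$. Each connected set of linked indices thus forms a group of type II.

It remains to check that the separation is global. Suppose that $U=U_1+U_2$ on $\Omega$, with $\nabla_zU_1=0$ and $\nabla_yU_2=0$, as we have found for each group $y$ and its complement $z$. Join any two points of $\Omega$ by a smooth path $(y(s),z(s))$, $0\le s\le1$. The points $(y(s),z(t))$ lie in $\Omega$ on some strip $|s-t|<\rho$, and on any such strip
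\[
U(y(s),z(t))=U_1(y(s),z(s))+U_2(y(t),z(t)).
\]
The right side is bounded, so by (A1) the closed strip maps into a compact subset of $\Omega$. The strip can therefore be widened until it covers the whole square. Hence $\Omega$ is a product of connected factors, and each term of $U$ is a function of its own group, with compact sublevel sets.

A polynomial term cannot diverge at a finite boundary, so its factor is a whole subspace and its quadratic part is positive definite. A shift of origin within $X$ removes the linear part there. A term of type III equals $\kappa_i\sigma^2|y_i|^2/2+\sigma^{-2}\Phi_i(y_i)$ along the ray $\sigma y_i$. This is finite for $0<\sigma<\infty$, so the factor is a cone, and confinement requires $\kappa_i>0$. This completes the proof that (b) implies (c).

\subsection{Example cases}

For one degree of freedom with nonconstant driving, only two possibilities survive. Either $U$ is harmonic and every $V_a$ is linear, or $U=\omega^2x^2/2+g/x^2$ with $g\ge0$ and every $V_a$ is proportional to $x^2$. A quartic anharmonicity, however small, destroys the symmetry whatever driving potential is chosen.

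For many particles, harmonic confinement with translation-invariant interactions gives (\ref{sym}) when the trap is displaced. The centre of mass separates \cite{Dobson} and is of type I, while the relative motion is of type 0. If the overall stiffness is varied instead, the symmetry holds for inverse-square interactions in an isotropic trap, but fails for Coulomb or Lennard-Jones interactions.

The classification also shows that linear dynamics is not sufficient, and we can confirm this independently. A kick of strength $a$, the limit of a short step, sends $p$ to $p-a\nabla V$ and does work $a^2|\nabla V|^2/2-a\,p\cdot\nabla V$. Consider a kick $a$ followed after time $t$ by a kick $b$. Reversing this cycle exchanges $a$ and $b$.

Take two oscillators with frequencies $\omega_1$ and $\omega_2$, and let $V=q^2/2$ with $q=x_1+x_2$. Between the kicks $q(t)=q_0(t)-a\chi(t)q_0(0)$, where $q_0$ is the undriven motion and $\chi(t)=\sum_i\omega_i^{-1}\sin\omega_it$. The equilibrium correlation function of $q_0$ is $C(t)=\beta^{-1}\sum_i\omega_i^{-2}\cos\omega_it$, so
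\[
\langle W\rangle_{\rm F}=a^2C(0)+\left(b^2-\frac b2\frac{\rmd}{\rmd t}\right)\left[C(0)-2a\chi C+a^2\chi^2C(0)\right].
\]
Only the terms in $a^2b$ and $ab^2$ contribute to the difference between the two directions, and we find
\begin{equation}
\fl\langle W\rangle_{\rm F}-\langle W\rangle_{\rm B}=\frac{ab(a-b)}{\beta}\chi(t)(\cos\omega_1t-\cos\omega_2t)\left(\frac1{\omega_1^2}-\frac1{\omega_2^2}\right).
\end{equation}
This vanishes identically only for equal frequencies, as type II requires.

Even a single oscillator fails if the added spring is off centre. For $V=(x-x_0)^2/2$, the offset adds $x_0^2(1-a\omega^{-1}\sin\omega t)^2/2$ to the mean of $V$ between the kicks, and the same calculation gives
\begin{equation}
\langle W\rangle_{\rm F}-\langle W\rangle_{\rm B}=ab(a-b)\frac{x_0^2}{\omega}\sin\omega t\,(1-\cos\omega t).
\end{equation}

\section{Quantum treatment\label{sec:quantum}}

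We now take $H_\lambda$ to be the Friedrichs extension of the Schr\"odinger operator (\ref{ham}) on $L^2(\Omega)$, and define work by energy measurements before and after the cycle \cite{Campisi}. By (A1), $Z={\rm Tr}\exp(-\beta H)$ is finite for every $\beta>0$. If $S$ is the propagator and $\mathcal P_E$ projects onto the eigenspace of $H$ with energy $E$, then
\begin{equation}
\fl P_{\rm q}(W)=\frac1Z\sum_{E'-E=W}\rme^{-\beta E}N(E,E'),\qquad N(E,E')={\rm Tr}(\mathcal P_ES^\dagger\mathcal P_{E'}S).\label{Pq}
\end{equation}
The Crooks relation again shows that (a) implies (b).

The counterpart of (\ref{echo}) is a unitary $Q$ such that both $Q$ and $SQS$ commute with $H$. Conjugation by $QS$ then exchanges $H$ and $S^\dagger HS$. Hence $N(E,E')=N(E',E)$, and (\ref{Pq}) obeys (\ref{sym}). For types I and II the Heisenberg equations coincide with the classical linear equations, and we use the unitary that implements the linear canonical map $Q$ of section \ref{sec:system}.

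For type III we use the known scaling solution, given for example in \cite{Beau}:
\[
S=\exp\left(\frac{\rmi\sigma'R}{\hbar\sigma}\right)\exp\left(-\frac{\rmi D\ln\sigma}{\hbar}\right)\exp\left(-\frac{\rmi H}{\hbar}\int_0^\tau\frac{\rmd t}{\sigma(t)^2}\right).
\]
Here $D=(y\cdot p+p\cdot y)/2$, the function $\sigma(t)$ solves $\sigma''+\kappa(t)\sigma=\omega^2/\sigma^3$ with $\sigma(0)=1$ and $\sigma'(0)=0$, and the first two factors are evaluated at $t=\tau$. Each factor transforms $R$, $D$ and $K$ linearly, with coefficients independent of $\Phi$. So the oscillator's waiting time again supplies $Q$, and (c) implies (a) for all four types.

To prove that (b) implies (c), we need the repeated commutators to have finite averages. We ensure this by assuming
\begin{itemize}
\item[(A3)] $|\nabla U|^2/U^3\to0$ as $U\to\infty$.
\end{itemize}
This admits the usual anharmonic oscillators and trapped Lennard-Jones particles. It excludes Coulomb and inverse-square singularities, so within this class type III occurs only with $\Phi=0$.

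Let $\mathcal D$ be the space of smooth functions $\psi$ with $U^m\partial^\alpha\psi\in L^2$ for all $m$ and $\alpha$. Differential operators with tempered coefficients preserve $\mathcal D$. Take a smooth function $\eta$ of compact support, equal to one near zero. The cutoffs $\eta(U/M)$, with $M\to\infty$, justify integration by parts on $\mathcal D$ and show that $\mathcal D$ lies in the domain of every power of $H_\lambda$, for $|\lambda|<\epsilon$.

The converse inclusion follows from a weighted estimate of Agmon's type \cite{Agmon}. For $\psi$ in the domain of $H_\lambda$ and $w=\min(U,M)^s$ with $s\ge0$,
\[
{\rm Re}\langle w^2\psi|H_\lambda\psi\rangle\ge\frac{\hbar^2}2\|\nabla(w\psi)\|^2+\frac12\int\left(U-\hbar^2\frac{|\nabla w|^2}{w^2}\right)|w\psi|^2\,\rmd x.
\]
By (A3), the factor in parentheses is at least $U/2$ outside a compact set independent of $M$. The Cauchy--Schwarz inequality and the limit $M\to\infty$ give
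\begin{equation}
\|U^{s+1/2}\psi\|+\|U^s\nabla\psi\|\le C_s\left(\|U^sH_\lambda\psi\|+\|\psi\|\right).\label{agmon}
\end{equation}
Suppose that $\psi$ lies in the domain of every power of $H_\lambda$. It is smooth by elliptic regularity, and iteration of (\ref{agmon}) bounds $\psi$ and $\nabla\psi$ with every weight $U^m$. Higher derivatives are bounded by induction on their order. For this we apply $\|\partial_i\partial_j\phi\|\le\|\nabla^2\phi\|$ to the compactly supported function $\phi=\eta(U/M)U^m\partial^\alpha\psi$, and express $\nabla^2\psi$ through $\psi$ and $H_\lambda\psi$.

Thus $\mathcal D$ is exactly the common domain of the powers of $H_\lambda$. Moreover, every differential operator $A$ with tempered coefficients obeys $\|A\psi\|\le C\|H_\lambda^k\psi\|$ on $\mathcal D$, for some $C$ and $k$. The evolution during a step conserves the norms $\|H_\lambda^k\psi\|$, so it acts on $\mathcal D$ smoothly in time and with uniform bounds. If the initial state is an eigenfunction $\psi_l$ of $H$ with energy $E_l$, the mean final energy is therefore a smooth function of $t_1,\ldots,t_k$, with each derivative bounded by a constant times a power of $E_l$. We may differentiate the thermal sum term by term, and we recover (\ref{expansion}) and (\ref{words}) with
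\[
\{A,B\}=[A,B]/\rmi\hbar.
\]
For odd $k$ the operators in (\ref{words}) are symmetric and purely imaginary. Their averages vanish because the $\psi_l$ can be chosen real. Hence the invariant form (\ref{form}) exists as before, with $\mathfrak g$ now a real Lie algebra of symmetric differential operators on $\mathcal D$.

The classical identity (\ref{kms}) was used twice, and both uses have quantum replacements. In place of (\ref{negative}) we have
\begin{equation}
(\dot A,\dot A)=-\frac1{\hbar^2Z}\sum_{l,m}(\rme^{-\beta E_l}-\rme^{-\beta E_m})(E_m-E_l)|\langle\psi_l|A\psi_m\rangle|^2.
\end{equation}
Every term in the sum is nonnegative, which expresses the passivity of the canonical state \cite{Pusz}. The sum vanishes only if $A$ has no matrix elements between different energies, so (\ref{null}) holds. In (\ref{central}), the operator $C$ commutes with $H$ on $\mathcal D$ and is Hermitian on each finite-dimensional eigenspace. We can choose the $\psi_l$ to be eigenfunctions of $C$ as well, and then $\langle[AC',C]\rangle=0$. It follows that $C'\psi_l=0$ for all $l$, so the symmetric operator $C'$ vanishes.

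The rest of the argument is algebraic. We take $\mathcal F$ to be the multiplication operators in $\mathfrak g$, for which (\ref{gamma}) is exact. Each ${\rm ad}_f$ lowers the order of a differential operator and acts on its leading symbol as $\nabla f\cdot\partial/\partial p$, so (\ref{nil}) and (\ref{diag}) follow unchanged. The operator $\delta$ acts on functions of $x$ and on the kinetic energy exactly as it does classically, and the second time derivative of $b\cdot x$ is still $-b\cdot\nabla U$. The expressions in (\ref{split}) are now the leading symbols of first-order operators, and vanish when those operators do. Sections \ref{sec:quadratic} and \ref{sec:separation} therefore lead to (c) once more.

\section{Conclusions\label{sec:conclusions}}

We have found all systems of the form (\ref{ham}), subject to the stated growth conditions, whose work distribution satisfies $P(W)=\exp(\beta W)P(-W)$ for every isolated cycle. Their driven parts are forced harmonic networks, parametrically coupled oscillators of equal frequency, and scale-invariant systems in a trap of varying stiffness. The oscillator of \cite{Ford} is the simplest member of the last two families. Interactions can be compatible with the symmetry, while linear equations of motion do not guarantee it. In every system outside the list, at every temperature, the mean work distinguishes some arbitrarily weak and brief cycle from its reverse.

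The result concerns the family of all cycles, and particular cycles may satisfy the symmetry in other systems. It gives no general lower bound on the size of a violation. In quantum mechanics the symmetry holds for inverse-square potentials, but our proof of necessity does not cover singularities of inverse-square or Coulomb strength. Contact interactions, magnetic fields and spins also lie outside its scope. Spins do supply a further example, since a two-level system absorbs equally from a pulse and its reverse \cite{Jirauschek}. The invariant scalar product depends only on the forward and backward mean work, and may offer a route to classifying these cases too.

\end{document}
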